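\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Nonlinear Schr\"odinger equations at the endpoint\\ of the Ambrosetti--Rabinowitz condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find positive radial solutions of $-\triangle u+V(|x|)u=K(|x|)f(u)$ in $\R^N$, for potentials with unrelated power type bounds at zero and at infinity. The Ambrosetti--Rabinowitz inequality $\theta F(t)\le tf(t)$ is required only with $\theta=2$, and $f$ need only be negligible with respect to the limiting powers. The result is false for every $\theta<2$. It follows from a general theorem, which needs neither symmetry nor power type bounds and holds although the Palais--Smale and Cerami conditions may fail.\bigskip

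\noindent\textbf{MSC (2020):} Primary 35J61; Secondary 35J20, 35B45\smallskip

\noindent\textbf{Keywords:} Nonlinear Schr\"odinger equation, unbounded or decaying potentials, Ambrosetti--Rabinowitz condition, a priori bounds
\end{abstract}

\section{Introduction and main results}

This paper is about the equation
\begin{equation}\label{eq}
-\triangle u+V(|x|)u=K(|x|)f(u)\quad\text{in }\R^N,\ N\ge3,
\end{equation}
with $f:[0,\infty)\to\R$ continuous. The potentials are subject to one-sided bounds, with rates $a_0,a,b_0,b\in\R$:
\begin{itemize}
\item[$(\mathbf V)$] $V\ge0$ is continuous on $(0,\infty)$, $\displaystyle\liminf_{r\to0^+}r^{-a_0}V(r)>0$ and $\displaystyle\liminf_{r\to\infty}r^{-a}V(r)>0$;
\item[$(\mathbf K)$] $K>0$ is continuous on $(0,\infty)$, $\displaystyle\limsup_{r\to0^+}r^{-b_0}K(r)<\infty$ and $\displaystyle\limsup_{r\to\infty}r^{-b}K(r)<\infty$.
\end{itemize}
Let $H^1_{V,\mathrm r}$ be the Hilbert space of the radial $u\in D^{1,2}(\R^N)$ with $\int Vu^2<\infty$, where
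\begin{equation}\label{norm}
(u\,|\,v):=\int(\nabla u\cdot\nabla v+Vuv)\,dx,\qquad\|u\|^2:=(u\,|\,u).
\end{equation}
A \emph{radial solution} of (\ref{eq}) is a function $u\in H^1_{V,\mathrm r}$ such that $(u\,|\,\varphi)=\int Kf(u)\varphi\,dx$ for all $\varphi\in H^1_{V,\mathrm r}$. We write $F(t):=\int_0^tf(s)\,ds$.

For super-linear $f$, Su, Wang and Willem \cite{SWW} proved existence when the rates at zero and at infinity are compatible, and Guida and Rolando \cite{GR} removed this restriction. To recall their theorem, set
\[
\bar a_0:=\min\{a_0,-2\},\quad \bar a:=\max\{a,-2\},\quad
\nu_0:=\frac{2N-2+\bar a_0}{4},\quad \nu_\infty:=\frac{2N-2+\bar a}{4},
\]
and assume
\begin{equation}\label{rates}
\nu_0<0\quad\text{or}\quad b_0>\bar a_0 .
\end{equation}
This is the condition $b_0>\underline b(a_0)$ of \cite{GR}.

\begin{theorem}[{\cite[Theorem 4 of the arXiv version]{GR}}]\label{T:GR}
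Assume $(\mathbf V)$, $(\mathbf K)$ and (\ref{rates}). Suppose that
\begin{equation}\label{double}
|f(t)|\le C\min\{t^{q_1-1},t^{q_2-1}\}\quad\text{for all }t>0,
\end{equation}
where $q_1,q_2>2$, $\nu_0(q_1-2)<b_0-\bar a_0$ and $\nu_\infty(q_2-2)>b-\bar a$. Suppose also that, for some $\theta>2$, either $F\not\equiv0$ and $0\le\theta F(t)\le tf(t)$ for all $t>0$, or $K(|\cdot|)\in L^1(\R^N)$ and $0<\theta F(t)\le tf(t)$ for large $t$. Then (\ref{eq}) has a nontrivial nonnegative radial solution.
\end{theorem}

Wider classes of potentials are treated by Bonheure and Mercuri \cite{BM}, by Badiale, Guida and Rolando \cite{BGR1,BGR2}, and by Badiale and Zaccagni \cite{BZ}. In this line of work, super-linear nonlinearities are bounded by powers and satisfy the condition of Ambrosetti and Rabinowitz \cite{AR} with $\theta>2$. The strict inequality is what bounds the Palais--Smale sequences.

We show that $\theta=2$ is enough, and we also reach the limiting growth rates. Put
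\[
q_0:=2+\frac{b_0-\bar a_0}{\nu_0}\quad(\text{if }\nu_0\ne0),\qquad q_\infty:=2+\frac{b-\bar a}{\nu_\infty},
\]
\[
\underline q:=\begin{cases}\max\{2,q_\infty\}&\text{if }\nu_0\ge0,\\ \max\{2,q_\infty,q_0\}&\text{if }\nu_0<0,\end{cases}
\qquad
\overline q:=\begin{cases}q_0&\text{if }\nu_0>0,\\ +\infty&\text{if }\nu_0\le0.\end{cases}
\]
These are the exponents of \cite{SWW}. Under (\ref{rates}) we have $\overline q>2$. We do not assume $\underline q<\overline q$.

\begin{theorem}\label{T:radial}
Assume $(\mathbf V)$, $(\mathbf K)$ and (\ref{rates}). Then (\ref{eq}) has a radial solution, positive in $\R^N\setminus\{0\}$, whenever $f$ satisfies:
\begin{itemize}
\item[$(\mathbf f_1)$] $f(t)=o(t^{\underline q-1})$ as $t\to0^+$ and, if $\overline q<\infty$, $f(t)=o(t^{\overline q-1})$ as $t\to\infty$;
\item[$(\mathbf f_2)$] $2F(t)\le tf(t)$ for all $t>0$;
\item[$(\mathbf f_3)$] $F(t)/t^2\to+\infty$ as $t\to\infty$.
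\end{itemize}
If $K(|\cdot|)\in L^1(\R^N)$, then $(\mathbf f_2)$ can be weakened to
\begin{itemize}
\item[$(\mathbf f_2')$] $tf(t)-2F(t)$ is bounded from below on $(0,\infty)$.
\end{itemize}
\end{theorem}

Theorem \ref{T:radial} contains both alternatives of Theorem \ref{T:GR}. Indeed, the exponents in (\ref{double}) satisfy $\max\{q_1,q_2\}>\underline q$ and $q_1<\overline q$, and either alternative gives $F(t)\ge ct^\theta$ for large $t$. The gains are the following.

\begin{itemize}
\item \emph{The exponent $\theta=2$ is allowed, and it is optimal.} For each $\theta<2$, Section \ref{S:non} gives an explicit equation with $0<\theta F(t)\le tf(t)$ which satisfies all the other hypotheses and has no positive radial solution.

\item \emph{No power gap from the limiting exponents is needed.} In general, neither $o$ in $(\mathbf f_1)$ can be replaced by $O$. Let $2^*=2N/(N-2)$ and $K=1$. Then $\underline q<\overline q=2^*$ for $V=1$, and $\underline q=2^*<\overline q$ for $V=r^{-3}$. In both cases the Pohozaev identity excludes positive solutions for $f(t)=t^{2^*-1}$ (see \cite{BL,Te}).

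\item \emph{If $a_0\le-(2N-2)$, there is no growth restriction at infinity}, whereas Theorem \ref{T:GR} requires polynomial growth.
\end{itemize}

Radial symmetry and the power type bounds serve only to provide compactness, as our second result shows. Let $\Omega\subseteq\R^N$, $N\geq3$, be open, connected and invariant under a closed subgroup $\Gamma$ of $O(N)$, possibly trivial. Let $0\le V\in L^1_{\rm loc}(\Omega)$, and endow
\[
X:=\Big\{u\in D^{1,2}_0(\Omega):\ u\text{ is $\Gamma$-invariant},\ \int_\Omega Vu^2\,dx<\infty\Big\}
\]
with the inner product (\ref{norm}). Let $X_+$ be its cone of nonnegative functions. Given a Carath\'eodory function $g:\Omega\times[0,\infty)\to\R$, set
\[
G(x,t):=\int_0^tg(x,s)\,ds,\qquad h(x,t):=\sup_{0<s\le t}\frac{|g(x,s)|}{s},\qquad h(x,0):=0,
\]
and $I(v):=\frac12\|v\|^2-\int_\Omega G(x,v)\,dx$ for $v\in X_+$.

\begin{theorem}\label{T:general}
Assume that:
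\begin{itemize}
\item[$(\mathbf g_1)$] $g(x,t)=o(t)$ as $t\to0^+$, for a.e. $x$;
\item[$(\mathbf g_2)$] $\int_\Omega h(x,|v|)v^2dx$ is finite for all $v\in X$, and tends to $0$ along every sequence converging weakly to $0$ in $X$;
\item[$(\mathbf g_3)$] $2G(x,t)\le tg(x,t)+m(x)$ for a.e. $x$ and all $t\ge0$, where $0\le m\in L^1(\Omega)$;
\item[$(\mathbf g_4)$] $I(e)<0$ for some $e\in X_+$.
\end{itemize}
Then there is $u\in X_+\setminus\{0\}$ such that $(u\,|\,\varphi)=\int_\Omega g(x,u)\varphi\,dx$ for all $\varphi\in X$.
\end{theorem}

Many substitutes for the Ambrosetti--Rabinowitz condition have been used for other super-linear problems. In terms of $\mathcal F(t)=tf(t)-2F(t)$, the closest to ours are the following:
\begin{itemize}
\item $\mathcal F(s)\le C\mathcal F(t)$ for $0\le s\le t$ (Jeanjean \cite{Je});
\item $\mathcal F(s)\le\mathcal F(t)+C$ for $0\le s\le t$, in bounded domains (Miyagaki and Souto \cite{MS});
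\item $\mathcal F(t)\to+\infty$, in bounded domains (Costa and Magalh\~aes \cite{CM} with a power rate, Furtado and Silva \cite{FS} without).
\end{itemize}
See also \cite{KT,SZ}. Each listed condition implies $(\mathbf g_3)$ and adds to it some monotonicity or growth of $\mathcal F$. Without such additions, Struwe's monotonicity trick gives solutions with $\lambda f$ in place of $f$ for almost every $\lambda$ (see \cite{Je,SZ}). To our knowledge, the sufficiency of $(\mathbf g_3)$ is new even for the Dirichlet problem in a bounded domain.

Theorems \ref{T:radial} and \ref{T:general} are proved in Section \ref{S:proofs}. We solve approximate problems in such a way that each solution is joined to $0$ by an \emph{increasing} path of bounded energy. For this we use order preserving gradient maps, as in Hofer \cite{Ho}, and work on the boundary of the basin of attraction of $0$, as in Liu and Sun \cite{LS}. Picone's identity and $(\mathbf g_3)$ then turn the path into a family of cut-off functions of bounded cost. The main new step, Lemma \ref{L:cut}, uses them to cut from a large solution a piece of bounded norm which contradicts $(\mathbf g_2)$.

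Some remarks and examples close this section.

\begin{remark}\quad
\begin{enumerate}
\item Let $g=Kf$, where $f$ satisfies (\ref{double}) with $q_1,q_2>2$. Then $(\mathbf g_2)$ holds whenever $X$ embeds compactly into the sum of weighted Lebesgue spaces $L^{q_1}_K+L^{q_2}_K$, because $\min\{|v|^{q_1},|v|^{q_2}\}\le|2v_1|^{q_1}+|2v_2|^{q_2}$ if $v=v_1+v_2$. So, for locally integrable $V$, Theorem \ref{T:general} also extends \cite[Theorem 1]{BGR2} to $\theta=2$.
\item If $\Omega$ is bounded, $(\mathbf g_2)$ holds when for every $\eps>0$ one has $|g(x,t)|\le C_\eps t+\eps t^{2^*-1}$. This includes the setting of \cite{AR} for $N\ge3$.
\item Hypothesis $(\mathbf f_3)$ is used only to get $(\mathbf g_4)$. Asymptotically linear $f$ are therefore covered as soon as $I$ takes a negative value.
\item If $V$ and $g$ are $\Gamma$-invariant, averaging over $\Gamma$ shows that the test functions $\varphi$ need not be invariant.
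\end{enumerate}
\end{remark}

\begin{example}
For all rates satisfying (\ref{rates}), Theorem \ref{T:radial} applies to
\[
F(t)=t^2\log\big(1+(t-\sin t)^q\big),\qquad q\ge\underline q .
\]
Here $\mathcal F$ is unbounded and vanishes at all multiples of $2\pi$. Thus the Ambrosetti--Rabinowitz condition and the three substitutes listed above all fail. The theorem also applies to $f(t)=t^{\underline q}\exp t$ if $\overline q=\infty$, and to
\[
f(t)=\frac{\min\{t^{\underline q-1},t^{\overline q-1}\}}{C+|\log t|},\qquad C\text{ large},
\]
if $\underline q>2$ and $\overline q<\infty$. These two functions violate the growth hypothesis of Theorem \ref{T:GR}.
\end{example}

\begin{example}
The hypotheses of Theorem \ref{T:general} imply neither the Palais--Smale nor the Cerami condition. Let $X=D^{1,2}(\R^N)$ and let $\varphi>0$ be a principal eigenfunction of $-\triangle\varphi=\lambda\mathbf 1_{B_1}\varphi$, with $\inf_{B_1}\varphi=2$. Take a nondecreasing $P\in C^1$ which equals $0$ on $[0,1]$, $\lambda$ on $[2,\max\varphi]$ and $2\lambda$ near infinity. Set
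\[
G(x,t)=\tfrac12t^2\sum_{j\ge1}\mathbf 1_{B_1(x_j)}(x)P(t/j),
\]
with the $x_j$ so far apart that $u_j:=j\varphi(\cdot-x_j)\le1$ on $B_1(x_i)$ for $i\ne j$. On $B_1(x_j)$ we have $h(x,t)t^2\le C\min\{t^2,j^{2-2^*}t^{2^*}\}$, and $(\mathbf g_1)$--$(\mathbf g_4)$ hold with $m=0$. The $u_j$ are solutions with $I(u_j)=0$ and $\|u_j\|\to\infty$.
\end{example}

\section{Proof of Theorems \ref{T:radial} and \ref{T:general}}\label{S:proofs}

Assume $(\mathbf g_1)$--$(\mathbf g_4)$. Unless otherwise indicated, integrals are over $\Omega$ and with respect to Lebesgue measure. Fix $p\in(2,2^*)$ and $\zeta(x):=\exp(-|x|)$, so that $X$ embeds compactly into $L^r(\zeta\,dx)$ for $1\le r<2^*$. Set
\[
k(x,t):=h(x,2t)+\zeta(x)t^{p-2},\qquad\kappa(x,t):=k(x,|t|)t^2,\qquad\Psi(v):=\int\kappa(x,v).
\]
For a.e. $x$, the function $k(x,\cdot)$ is continuous, strictly increasing and zero at $0$. By $(\mathbf g_2)$, $\Psi$ is finite on $X$ and tends to $0$ along weakly null sequences. Every compact subset of $\Omega$ has an invariant cut-off function in $C_c^\infty(\Omega)$, so $k(\cdot,1)\in L^1_{\rm loc}(\Omega)$.

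We may assume that $e$ is bounded and has compact support in $\Omega$. Indeed, if $\varphi_j\in C_c^\infty(\Omega)$ are invariant and tend to $e$ in $D_0^{1,2}(\Omega)$, then $I(\min\{e,\varphi_j^+\})\to I(e)$ by dominated convergence.

\begin{lemma}\label{L:conv}
\emph{(i)} If $\{v_n\}$ is bounded in $X$, $y_n\to y$ a.e. and $|y_n|\le\kappa(x,v_n)$, then $y_n\to y$ in $L^1(\Omega)$.

\emph{(ii)} $\sup_{\|\varphi\|\le1}\int k(x,|v|)|v\varphi|=o(\|v\|)$ as $v\to0$ in $X$.
\end{lemma}

\begin{proof}
(i) Arguing by subsequences, assume $v_n\rightharpoonup v$. Then $|y_n|\le\kappa(x,2v)+\kappa(x,2(v_n-v))$, and the last term tends to $0$ in $L^1$. The generalized dominated convergence theorem applies.

(ii) Let $0\ne v_n\to0$, $w_n:=v_n/\|v_n\|$ and $\|\varphi_n\|\le1$. Along a subsequence, $v_n\to0$ a.e. and $w_n,\varphi_n$ converge a.e. So $k(x,|v_n|)|w_n\varphi_n|\to0$ a.e. For large $n$ this function is at most $\kappa(x,|w_n|+|\varphi_n|)$, and we apply (i).
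\end{proof}

\begin{lemma}\label{L:approx}
There are Carath\'eodory functions $g_n=\hat g_n+\frac1n\zeta t^{p-1}$, with primitives $G_n$, and numbers $\Lambda_n>0$ such that, for a.e. $x$:
\begin{itemize}
\item[\rm(i)] $|g_n(x,t)|\le tk(x,t)$, and $g_n(x,\cdot)\to g(x,\cdot)$ locally uniformly;
\item[\rm(ii)] $\hat g_n(x,\cdot)$ is Lipschitz with constant $\Lambda_n\zeta(x)$;
\item[\rm(iii)] $2G_n(x,s)\le s^2g_n(x,t)/t+m(x)$ whenever $0\le s\le t$, $t>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $E_n\subseteq\Omega\cap B_n$ on which $h(\cdot,n)$ is bounded, with $|(\Omega\cap B_n)\setminus E_n|\le2^{-n}$. Almost every $x$ lies in $E_n$ for all large $n$. Let $\bar g_n(x,t)$ equal $g(x,t)$ for $t\le n$ and $tg(x,n)/n$ for $t\ge n$, and set
\[
\hat g_n(x,t):=n\mathbf 1_{E_n}(x)\int_1^{1+1/n}\bar g_n(x,\lambda t)\frac{d\lambda}\lambda
=n\mathbf 1_{E_n}(x)\int_t^{(1+1/n)t}\bar g_n(x,s)\frac{ds}s .
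\]
The first expression gives (i). The second gives $|\partial_t\hat g_n|\le(2n+1)\mathbf 1_{E_n}h(x,n)$, hence (ii).

The inequality $tg-2G\ge-m$ passes to $\bar g_n$, for which the left side is constant on $[n,\infty)$. Passing to $\lambda^{-1}\bar g_n(x,\lambda t)$ evaluates the left side at $\lambda t$ and multiplies it by $\lambda^{-2}\le1$. So the inequality holds for $\hat g_n$, and also for $g_n$, since $p>2$. It says both that $(2G_n(x,t)-m)/t^2$ is nondecreasing in $t$ and that this quotient is at most $g_n(x,t)/t$. This proves (iii).
\end{proof}

Let $I_n$ be the functional $I$ with $G_n$ in place of $G$. We have $|2G_n|\le\kappa$, so $I_n(e)\to I(e)$. Discarding finitely many $n$, we get
\[
I_n(e)<0,\qquad \max_{0\le\lambda\le1}I_n(\lambda e)\le c:=\tfrac12\|e\|^2+\tfrac12\Psi(e).
\]

\begin{lemma}\label{L:path}
For each $n$ there is $u_n\in X_+\setminus\{0\}$ such that
\begin{equation}\label{eqn}
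(u_n\,|\,\varphi)=\int g_n(x,u_n)\varphi\qquad\text{for all }\varphi\in X,
\end{equation}
and moreover:
\begin{itemize}
\item[\rm(i)] $I_n(v)\ge0$ for all $v\in X$ with $0\le v\le u_n$;
\item[\rm(ii)] there is a nondecreasing path $[0,1]\ni t\mapsto v_t\in X_+$, continuous in $L^1(\zeta\,dx)$, with $v_0=0$, $v_1=u_n$ and $I_n(v_t)\le c$ for all $t$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the equivalent inner product $\langle u,v\rangle:=(u\,|\,v)+\Lambda_n\int\zeta uv$, with norm $\|\cdot\|_*$. The function $\tilde g(x,t):=g_n(x,t)+\Lambda_n\zeta t$ is nondecreasing in $t$, and $0\le\tilde g\le C_n\zeta(t+t^{p-1})$. So
\[
\langle Tv,\varphi\rangle=\int\tilde g(x,v)\varphi\qquad(\varphi\in X)
\]
defines a continuous compact map $T:X_+\to X$ with $T0=0$, whose fixed points solve (\ref{eqn}).

If $0\le v\le w$, testing with $(Tv-Tw)^+$ gives $Tv\le Tw$. In particular $T(X_+)\subseteq X_+$, and
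\begin{equation}\label{mono}
\|Tv\|_*^2=\int\tilde g(x,v)Tv\le\int\tilde g(x,w)Tw=\|Tw\|_*^2 .
\end{equation}
Since the primitive of $\tilde g(x,\cdot)$ is convex,
\begin{equation}\label{descent}
I_n(Tv)-I_n(v)\le\tfrac12\|Tv\|_*^2-\tfrac12\|v\|_*^2-\langle Tv,Tv-v\rangle=-\tfrac12\|Tv-v\|_*^2 .
\end{equation}
By equivalence of the norms, $\Lambda_n\int\zeta\varphi^2\le\vartheta\|\varphi\|_*^2$ on $X$ for some $\vartheta<1$. Lemma \ref{L:conv}(ii) then gives $\|Tv\|_*\le(\vartheta+o(1))\|v\|_*$ as $v\to0$. Hence
\[
\B:=\{v\in X_+:T^jv\to0\text{ as }j\to\infty\}
\]
contains a neighbourhood of $0$ in $X_+$, and is therefore open in $X_+$. By (\ref{descent}), $I_n\ge0$ on $\overline\B$. By (\ref{mono}), $0\le v\le w\in\B$ implies $v\in\B$. The same holds for $\overline\B$, because $w\mapsto\min\{v,w\}$ is continuous on $X$. So (i) holds for any $u_n\in\overline\B$.

As $e\notin\B$, there is a least $\lambda^*\in(0,1]$ with $\lambda^*e\notin\B$. The points $z_j:=T^j(\lambda^*e)$ lie in the closed set $\overline\B\setminus\B$. Thus $0\le I_n(z_j)\le c$, and $z_j-Tz_j\to0$ by (\ref{descent}). For a fixed $\theta\in(2,p)$ we have
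\[
\theta G_n-tg_n\le\zeta\big(C_nt^2-\tfrac1n(1-\tfrac\theta p)t^p\big)\le C_n'\zeta,
\]
and so
\[
(\tfrac\theta2-1)\|z_j\|^2\le\theta I_n(z_j)-\langle z_j-Tz_j,z_j\rangle+C_n'\int\zeta .
\]
Therefore $\{z_j\}$ is bounded. By compactness of $T$, a subsequence converges to a fixed point $u_n\in\overline\B\setminus\B$. In particular $u_n\neq0$.

The curve $\lambda\mapsto T^j(\lambda e)$, $0\le\lambda\le\lambda^*$, is continuous and nondecreasing. It joins $0$ to $z_j$ within $\{I_n\le c\}$. For $t\in[0,1]$, let $\gamma_j(t)$ be its unique point with $\int\zeta\gamma_j(t)=t\int\zeta z_j$. Then
\[
\int\zeta|\gamma_j(t)-\gamma_j(t')|=|t-t'|\int\zeta z_j .
\]
By (\ref{mono}), all the $\gamma_j(t)$ lie in a bounded subset of $X$, which is relatively compact in $L^1(\zeta\,dx)$. By the Arzel\`a--Ascoli theorem, a further subsequence converges uniformly in $L^1(\zeta\,dx)$, and weakly in $X$ for each $t$, to a path $v_t$. Since $I_n$ is weakly lower semicontinuous, this path satisfies (ii).
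\end{proof}

The next lemma relies on Moser's logarithmic test function \cite{Mo}.

\begin{lemma}\label{L:ae}
A subsequence of $\{u_n\}$ converges a.e. to a finite limit.
\end{lemma}

\begin{proof}
We have $g_n(x,t)/t\ge-k(x,1)-m(x)$ for all $t>0$. This follows from Lemma \ref{L:approx}(i) if $t\le1$, and from Lemma \ref{L:approx}(iii) with $s=1$ if $t\ge1$. Put $\ell_n:=\log(1+u_n)$ and test (\ref{eqn}) with $\varphi^2/(1+u_n)$, where $\varphi\in C_c^\infty(\Omega)$ is invariant. This gives
\[
\int\varphi^2|\nabla\ell_n|^2\le2\int\varphi\nabla\varphi\cdot\nabla\ell_n+\int\big(V+k(x,1)+m\big)\varphi^2 ,
\]
so $\{\nabla\ell_n\}$ is bounded in $L^2_{\rm loc}(\Omega)$. Let $\bar\ell_n$ be the mean of $\ell_n$ on a fixed ball compactly contained in $\Omega$. As $\Omega$ is connected, $\{\ell_n-\bar\ell_n\}$ is bounded in $H^1_{\rm loc}(\Omega)$.

Suppose that $\bar\ell_n\to\infty$ along a subsequence. Then $\ell_n/\bar\ell_n\to1$ in $H^1_{\rm loc}(\Omega)$, so $e_n:=e\min\{1,\ell_n/\bar\ell_n\}\to e$ in $X$ and $I_n(e_n)\to I(e)<0$. But $0\le e_n\le\ell_n\le u_n$ once $\bar\ell_n\ge\|e\|_\infty$, which contradicts Lemma \ref{L:path}(i). Hence $\{\ell_n\}$ is bounded in $H^1_{\rm loc}(\Omega)$, and Rellich's theorem gives the claim.
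\end{proof}

For the next two lemmas we fix $n$ and write $u=u_n$. Let $U:=\{u>0\}$ and $W:=g_n(x,u)/u$ on $U$. Functions on $U$ are extended by zero when needed. Define
\[
d\mu:=W^+u^2dx,\qquad M:=\mu(U).
\]
By (\ref{eqn}), $\|u\|^2\le M<\infty$. Let $\A$ be the vector lattice of the bounded functions $\phi$ on $U$ with $\phi u\in X$, and let $\A_1:=\{\phi\in\A:0\le\phi\le1\}$. Constants belong to $\A$. For $\phi\in\A$ set
\[
\partial\phi:=\nabla(\phi u)-\phi\nabla u,\qquad\E(\phi):=\int_U|\partial\phi|^2dx .
\]
Formally $\partial\phi=u\nabla\phi$. The operator $\partial$ is linear and annihilates constants. Moreover $\partial\phi=\partial\psi$ a.e. on $\{\phi=\psi\}$, by the same property of the gradient. Consequently, the value of $\E$ at a maximum or a minimum of finitely many functions is at most the sum of its values at those functions.

\begin{lemma}\label{L:picone}
For all $\phi\in\A$,
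\begin{equation}\label{picone}
\|\phi u\|^2=\E(\phi)+\int Wu^2\phi^2\,dx\le\E(\phi)+\int\phi^2d\mu .
\end{equation}
Moreover, there is a measurable $\tau:U\to(0,1]$ such that
\begin{equation}\label{above}
\int_{\{\phi\ge\tau\}}\phi^2d\mu\le2\Psi(\phi u)\qquad\text{for all }\phi\in\A,
\end{equation}
and such that the functions $\phi_t:=v_t/u\in\A_1$ satisfy
\begin{equation}\label{below}
\E(\phi_t)\le D,\qquad\int_{\{\phi_t\le\tau\}}\phi_t^2\,d\mu\le D\qquad(0\le t\le1),
\end{equation}
where $D:=1+4c+2\int m$ is independent of $n$.
\end{lemma}

\begin{proof}
Put $v=\phi u$, test (\ref{eqn}) with $v^2/(u+\delta)\in X$, and let $\delta\to0^+$. Dominated convergence gives
\[
\int\big(2\phi\nabla v\cdot\nabla u-\phi^2|\nabla u|^2+Vv^2\big)=\int Wv^2 .
\]
This is Picone's identity (\ref{picone}).

Where $W>0$ we have $W\le k(x,u)$, so there is a unique $\tau\in(0,1)$ with $k(x,\tau u)=W/2$. Elsewhere put $\tau=1$. Then (\ref{above}) follows from the monotonicity of $k$. By (\ref{picone}),
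\[
2c+\int m\ge2I_n(v_t)+\int m=\E(\phi_t)+\int\big(Wv_t^2-2G_n(x,v_t)+m\big).
\]
Since $0\le v_t\le u$, the last integrand is nonnegative by Lemma \ref{L:approx}(iii). Where $W>0$ and $\phi_t\le\tau$, it is at least $\frac12Wv_t^2$, because there $2G_n(x,v_t)\le k(x,v_t)v_t^2\le\frac12Wv_t^2$. This proves (\ref{below}).
\end{proof}

Let $\omega$ be the measure on $U$ given by $d\omega:=\sqrt M\,\zeta\,dx/\int\zeta$, so that $\omega(U)\le\sqrt M$. Its role is to force the function found in the next lemma to be small in measure.

\begin{lemma}\label{L:cut}
There are $C_0,M_0>0$, depending only on $D$, with the following property. If $M\ge M_0$, then some nonnegative $\psi\in\A$ satisfies
\begin{equation}\label{piece}
\E(\psi)+\int\psi^2d(\mu+\omega)\le C_0\qquad\text{and}\qquad\int_{\{\psi\ge\tau\}}\psi^2d\mu>\frac1{300}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $L_0\ge2$ such that $64D\exp(-L/3)\le L^{-20}$ for all $L\ge L_0$, and put
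\[
\beta_0:=(1200D)^{-1/2},\qquad R:=\beta_0^{-1}\exp L_0,\qquad C_0:=512R^2(D+1).
\]
Suppose that no nonnegative $\psi\in\A$ satisfies (\ref{piece}). Step 1 shows that large and small values of $\tau$ can then be separated at low cost. Step 2 uses this to halve the range of $\log\tau$ on a piece of $U$. Step 3 iterates until the range is bounded, which gives a contradiction.

\medskip\noindent\emph{Step 1. Let $\eta\in\A_1$ with $S:=\E(\eta)+(\mu+\omega)\{\eta>0\}>0$. For all $\eps>0$ and $\beta\in(0,1]$ there is $\sigma\in\A_1$ such that}
\begin{align}
\E(\sigma)&\le64D\beta^2S,\label{s1}\\
\mu\{\tau\ge\eps,\ \sigma<1\}&\le4D\beta^2S,\label{s2}\\
\mu\{\eta\ge\tfrac12,\ \tau\le R\beta\eps,\ \sigma>0\}&\le S/300.\label{s3}
\end{align}

If $\eps>1$, take $\sigma=0$. Otherwise let $J:=\lceil\beta^2\eps^2S\rceil$ and $A:=\sqrt{J/S}\ge\beta\eps$. The measure
\[
d\pi:=|\partial\eta|^2dx+\mathbf 1_{\{\eta>0\}}\,d(\mu+\omega)
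\]
on $U$ is absolutely continuous and has mass $S$. So $t\mapsto\int\min\{\phi_t/\eps,1\}\,d\pi$ goes continuously from $0$ to $S$. Choose $0=t_0<\dots<t_J=1$ such that $\xi_i:=\min\{\phi_{t_i}/\eps,1\}$ satisfies $\int\xi_i\,d\pi=iS/J$. For $1\le i\le J$ set $\chi_i:=\xi_i-\xi_{i-1}$. Since the path is nondecreasing,
\[
\chi_i\ge0,\qquad\sum_i\chi_i=1,\qquad\int\chi_i\,d\pi=A^{-2}.
\]
By (\ref{below}), $\E(\xi_i)\le D/\eps^2$, while $\xi_0=0$ and $\xi_J=1$ have zero energy. Hence
\[
\sum_i\E(\chi_i)\le\frac{4(J-1)D}{\eps^2}\le4D\beta^2S,\qquad A^2\E(\chi_i)\le8D .
\]
For the last inequality, note that $\chi_1=1$ if $J=1$, and that $A^2\le2\beta^2\eps^2$ if $J\ge2$. Define
\[
\sigma:=\min\big\{1,(4\max_i\chi_i-1)^+\big\}.
\]
Then (\ref{s1}) holds.

At a point where $\sigma<1$, all the $\chi_i$ are less than $\frac12$. So $\frac12<\xi_i<1$, that is, $\eps/2<\phi_{t_i}<\eps$, for some $1\le i\le J-1$. By (\ref{below}), each set $\{\eps/2<\phi_{t_i}<\eps\le\tau\}$ has $\mu$-measure at most $4D/\eps^2$. This gives (\ref{s2}).

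Finally, let $\psi_i:=8RA\min\{\eta,(\chi_i-\frac18)^+\}$. It vanishes outside $\{\eta>0,\ \chi_i>\frac18\}$, and so
\[
\E(\psi_i)+\int\psi_i^2\,d(\mu+\omega)\le64R^2A^2\Big(\E(\chi_i)+\pi\{\chi_i>\tfrac18\}\Big)\le64R^2(8D+8)=C_0 .
\]
By our assumption, $\psi_i$ violates the second inequality in (\ref{piece}). On the set $\{\eta\ge\frac12,\ \tau\le R\beta\eps,\ \chi_i>\frac14\}$ we have $\psi_i\ge RA\ge\tau$. This set therefore has $\mu$-measure at most $1/(300R^2A^2)\le S/(300J)$. Summing over $i$ gives (\ref{s3}).

\medskip
Call a number $L\ge1$ \emph{admissible} if there are $\eta\in\A_1$ and a closed interval $Y$ of length $L$ such that $Z:=\mu\{\eta=1,\ \log\tau\in Y\}$ is positive and
\[
\mu\{\eta>0\}\le2Z,\qquad\E(\eta)+\omega\{\eta>0\}\le L^{-20}Z .
\]
For such an $\eta$, the number $S$ of Step 1 is at most $3Z$.

\medskip\noindent\emph{Step 2. If $L\ge L_0$ is admissible, then so is $L/2$.}

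Let $l:=L/6$. Some interval $[y,y+l]\subseteq Y$ satisfies
\[
\mu\{\eta=1,\ \log\tau\in[y,y+l]\}\ge Z/6 .
\]
The interval $Y':=[y-l,y+2l]$ has length $L/2$. Apply Step 1 twice with $\beta=\exp(-l)$. The choice $\eps=\exp y$ gives a function $\sigma_1$, and $\eps=\exp(y+2l)$ gives $\sigma_2$. By the choice of $L_0$, we have $\E(\sigma_j)\le3L^{-20}Z$, and each of the sets in (\ref{s2}) and (\ref{s3}) has measure at most $Z/100$.

Let $\rho:=\min\{\eta,\sigma_1,1-\sigma_2\}$, and recall that $R\ge1$. Using (\ref{s2}) for $\sigma_1$ and (\ref{s3}) for $\sigma_2$, we get
\[
\mu\{\rho=1,\ \log\tau\in Y'\}\ge Z/6-Z/50\ge Z/7 .
\]
Using (\ref{s3}) for $\sigma_1$ and (\ref{s2}) for $\sigma_2$, we get
\[
\mu\{\rho\ge\tfrac12,\ \log\tau\notin Y'\}\le Z/50 .
\]
Divide $[\frac12,1]$ into twenty equal intervals. As $\mu\{\rho>0\}\le2Z$, one of them, say $[\lambda,\lambda+\frac1{40}]$, satisfies $\mu\{\lambda<\rho<\lambda+\frac1{40}\}\le Z/10$. Set
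\[
\eta':=\min\{1,40(\rho-\lambda)^+\},\qquad Z':=\mu\{\eta'=1,\ \log\tau\in Y'\}.
\]
Then $Z'\ge Z/7$ and $\mu\{\eta'>0\}\le Z'+Z/10+Z/50\le2Z'$. Moreover
\[
\E(\eta')+\omega\{\eta'>0\}\le1600\,(1+3+3)L^{-20}Z\le78400\,L^{-20}Z'\le(L/2)^{-20}Z' .
\]
So $L/2$ is admissible.

\medskip\noindent\emph{Step 3. Conclusion.}

Choose $M_0>1$ so that, for $M\ge M_0$, the number $L_1:=\frac12\log M$ satisfies $L_1\ge L_0$ and $\sqrt M\le L_1^{-20}M/2$. The constant $\psi=M^{-1/2}$ satisfies the first inequality in (\ref{piece}). It must violate the second, so $\mu\{\tau\le M^{-1/2}\}\le M/300$. Hence $L_1$ is admissible, with $\eta=1$ and $Y=[-L_1,0]$.

By Step 2, some $L\in[L_0/2,L_0)$ is admissible. Let $\eta$, $Y=[y,y+L]$ and $Z$ be the corresponding data, and apply Step 1 with $\eps=\exp y$ and $\beta=\beta_0$. Where $\log\tau\in Y$ we have $\eps\le\tau\le R\beta_0\eps$, and at every point $\sigma<1$ or $\sigma>0$. So the sets in (\ref{s2}) and (\ref{s3}) cover $\{\eta=1,\ \log\tau\in Y\}$. This yields $Z\le2S/300\le Z/50$, a contradiction.
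\end{proof}

We are ready to prove the two existence theorems.

\begin{proof}[\textbf{Proof of Theorem \ref{T:general}}]
By Lemma \ref{L:ae}, we may assume that $u_n\to u$ a.e., with $u$ finite. We claim that $\{u_n\}$ is bounded in $X$.

If not, then along a subsequence the masses $M_n\ge\|u_n\|^2$ tend to infinity. Let $\psi_n$ be given by Lemma \ref{L:cut}, and put $w_n:=\psi_nu_n$. By (\ref{picone}), (\ref{above}) and (\ref{piece}),
\[
\|w_n\|^2\le C_0,\qquad\Psi(w_n)>\frac1{600},\qquad\int\zeta\psi_n^2\le\frac{C_0}{\sqrt{M_n}}\int\zeta\to0 .
\]
Along a further subsequence $\psi_n\to0$ a.e., and so $w_n\to0$ a.e. Being bounded, $w_n$ tends weakly to $0$ in $X$. Then $\Psi(w_n)\to0$, a contradiction.

Thus $u\in X_+$ and $u_n\rightharpoonup u$. Since $|g_n(x,u_n)\varphi|\le\kappa(x,u_n+|\varphi|)$, Lemma \ref{L:conv}(i) lets us pass to the limit in (\ref{eqn}). It also gives $\Psi(u_n)\to\Psi(u)$. Finally, $0<\|u_n\|^2\le\Psi(u_n)$, so $\inf_n\|u_n\|>0$ by Lemma \ref{L:conv}(ii). Hence $\Psi(u)>0$ and $u\ne0$.
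\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:radial}}]
Take $\Omega=\R^N\setminus\{0\}$, $\Gamma=O(N)$ and $g(x,t)=K(|x|)f(t)$. Points have zero capacity, so $X=H^1_{V,\mathrm r}$.

Hypothesis $(\mathbf g_1)$ holds because $\underline q\ge2$. Hypothesis $(\mathbf g_3)$ holds with $m=0$ under $(\mathbf f_2)$, and with $m=CK$ under $(\mathbf f_2')$. For $(\mathbf g_4)$, take a radial $\varphi\in C_c^\infty(\Omega)$ with $0\le\varphi\not\equiv0$. As $F(t)/t^2$ is bounded from below, $(\mathbf f_3)$ and Fatou's lemma give $I(\lambda\varphi)/\lambda^2\to-\infty$ as $\lambda\to\infty$.

To check $(\mathbf g_2)$, we first rederive the radial estimates of \cite{SWW}. Let $Q(r):=r^{\bar a_0}$ for $r\le1$ and $Q(r):=r^{\bar a}$ for $r\ge1$. Then $r^{-2}\le Q\le C(V+r^{-2})$, so $\int Q(|x|)v^2\le C\|v\|^2$ on $X$ by Hardy's inequality. With $d:=Q(r)^{-1/2}\le r$ we get
\[
v(r)^2\le2d\int_r^{r+d}\big(v'(s)^2+d^{-2}v(s)^2\big)\,ds\le C\,Q(r)^{-1/2}r^{1-N}\|v\|^2,
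\]
that is,
\begin{equation}\label{radial}
|v(r)|\le C\|v\|r^{-\nu_0}\quad(r\le1),\qquad|v(r)|\le C\|v\|r^{-\nu_\infty}\quad(r\ge1).
\end{equation}

Now $h=Kf^*$, where $f^*(t):=\sup_{0<s\le t}|f(s)|/s$. By $(\mathbf f_1)$, $f^*(t)=o(t^{\underline q-2})$ at $0$ and, if $\overline q<\infty$, $f^*(t)=o(t^{\overline q-2})$ at infinity. We claim that, for every $\lambda>0$,
\begin{equation}\label{limits}
\lim_{r\to\infty}r^{b-\bar a}f^*(\lambda r^{-\nu_\infty})=0,\qquad\lim_{r\to0^+}r^{b_0-\bar a_0}f^*(\lambda r^{-\nu_0})=0 .
\end{equation}
The first limit follows from $\nu_\infty>0$ and $\nu_\infty(\underline q-2)\ge b-\bar a$. For the second there are three cases.
\begin{itemize}
\item If $\nu_0>0$, the argument of $f^*$ tends to infinity and $\nu_0(\overline q-2)=b_0-\bar a_0$.
\item If $\nu_0=0$, the argument is constant and $b_0>\bar a_0$.
\item If $\nu_0<0$, the argument tends to zero and $|\nu_0|(\underline q-2)\ge\bar a_0-b_0$.
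\end{itemize}

Fix a bounded subset of $X$ and $\eps>0$. By (\ref{radial}) and (\ref{limits}), there is a compact annulus in $\Omega$ outside which $h(x,|v|)\le\eps Q(|x|)$ for all $v$ in that subset. On the annulus, $h(x,|v|)$ is uniformly bounded and $X$ embeds compactly into $L^2$. This proves $(\mathbf g_2)$.

Theorem \ref{T:general} now gives a nontrivial radial solution $u\ge0$. On $(0,\infty)$ it solves a linear second order ordinary differential equation with the continuous potential $V-Kf(u)/u$, where the quotient is $0$ if $u=0$. A zero of $u$ would be a double zero and would force $u\equiv0$. So $u>0$.
\end{proof}

\section{Nonexistence for $\theta<2$}\label{S:non}

Here we show that the constant $2$ in $(\mathbf f_2)$, and hence in $(\mathbf g_3)$, cannot be lowered. The example is built on the explicit travelling front of Nagumo's equation (see \cite{Mc}). Its nonlinearity satisfies $(\mathbf f_2')$, so it also shows that the integrability of $K$ cannot be dropped from the second parts of Theorems \ref{T:GR} and \ref{T:radial}.

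\begin{theorem}\label{T:non}
Let $N\ge3$ and $0<\theta<2$. Choose $\beta>0$ so large that $\alpha:=\beta+N-2$ satisfies $\theta\le6\beta/(2\beta+\alpha)$. Put $B:=\alpha+3\alpha^2/\beta$ and
\[
V(r)=\frac{\alpha\beta}{r^2},\qquad K(r)=\frac{\min\{r^B,1\}}{r^2},\qquad f(t)=t^2\big(\alpha\beta+2\alpha^2(1-t)^+\big).
\]
Then $(\mathbf V)$, $(\mathbf K)$, (\ref{rates}), $(\mathbf f_1)$ and $(\mathbf f_3)$ hold, and $0<\theta F(t)\le tf(t)$ for all $t>0$. Nevertheless, (\ref{eq}) has no nontrivial nonnegative radial solution.
\end{theorem}

\begin{proof}
The rates are $a_0=a=b=-2$ and $b_0=B-2$. So $\underline q=2$ and $\overline q=2+2B/(N-2)>4$. As $\alpha\beta t^2\le f(t)\le3\alpha^2t^2$, both $(\mathbf f_1)$ and $(\mathbf f_3)$ hold.

On $(0,1]$, the function $(tf(t)-\theta F(t))/t^3$ is affine and decreasing. Its value at $1$ is $\alpha\beta-\theta(2\alpha\beta+\alpha^2)/6\ge0$. On $[1,\infty)$, the derivative of $tf(t)-\theta F(t)$ is $(3-\theta)\alpha\beta t^2>0$. Hence $\theta F(t)\le tf(t)$ for all $t>0$.

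Suppose that $u$ is a nontrivial nonnegative radial solution. As before, $u>0$. The function $w(s):=u(e^s)$ is of class $C^2$ and satisfies
\begin{equation}\label{ode}
w''+(\alpha-\beta)w'-\alpha\beta w+\min\{e^{Bs},1\}f(w)=0\quad\text{on }\R .
\end{equation}
Set $y:=e^{-\beta s}(w'+\alpha w)$ and $z:=e^{\alpha s}(\beta w-w')$. By (\ref{ode}),
\[
y'\le0,\qquad z'=e^{\alpha s}\min\{e^{Bs},1\}f(w)\ge0 .
\]
Since $\int_\R e^{(N-2)s}(w'^2+w^2)\,ds<\infty$ and $\alpha>N-2$, we have $y(+\infty)=z(-\infty)=0$. So $y,z\ge0$, that is,
\begin{equation}\label{harnack}
-\alpha w\le w'\le\beta w .
\end{equation}
Together with (\ref{radial}), this shows that $(w,w')\to(0,0)$ as $s\to+\infty$.

For $s\ge0$, equation (\ref{ode}) is autonomous, and the origin is a saddle with exponents $-\alpha$ and $\beta$. By the stable manifold theorem, exactly one orbit tends to the origin with $w>0$. Direct substitution shows that $1/(1+e^{\alpha s})$ is a solution of this kind. So $w$ coincides on $[0,\infty)$ with one of its translates, and
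\[
0<w(0)<1,\qquad w'(0)<0 .
\]
For $s\le0$, (\ref{harnack}) gives $w(s)\le w(0)e^{-\alpha s}$. Therefore
\[
\beta w(0)<z(0)=\int_{-\infty}^0e^{(\alpha+B)s}f(w)\,ds\le\frac{3\alpha^2}{B-\alpha}\,w(0)^2=\beta w(0)^2 ,
\]
which contradicts $0<w(0)<1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} \textsc{Ambrosetti A., Rabinowitz P.H.}, \emph{Dual variational methods in critical point theory and applications}, J. Funct. Anal. \textbf{14} (1973), 349--381.

\bibitem{BGR1} \textsc{Badiale M., Guida M., Rolando S.}, \emph{Compactness and existence results in weighted Sobolev spaces of radial functions. Part I: Compactness}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 1061--1090.

\bibitem{BGR2} \textsc{Badiale M., Guida M., Rolando S.}, \emph{Compactness and existence results in weighted Sobolev spaces of radial functions. Part II: Existence}, NoDEA Nonlinear Differential Equations Appl. \textbf{23} (2016); arXiv:1506.00056.

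\bibitem{BZ} \textsc{Badiale M., Zaccagni F.}, \emph{Radial nonlinear elliptic problems with singular or vanishing potentials}, Adv. Nonlinear Stud. \textbf{18} (2018); arXiv:1708.05337.

\bibitem{BL} \textsc{Berestycki H., Lions P.L.}, \emph{Nonlinear scalar field equations, I}, Arch. Rational Mech. Anal. \textbf{82} (1983), 313--345.

\bibitem{BM} \textsc{Bonheure D., Mercuri C.}, \emph{Embedding theorems and existence results for nonlinear Schr\"odinger--Poisson systems with unbounded and vanishing potentials}, J. Differential Equations \textbf{251} (2011), 1056--1085.

\bibitem{CM} \textsc{Costa D.G., Magalh\~aes C.A.}, \emph{Variational elliptic problems which are nonquadratic at infinity}, Nonlinear Anal. \textbf{23} (1994), 1401--1412.

\bibitem{FS} \textsc{Furtado M.F., Silva E.D.}, \emph{Superlinear elliptic problems under the non-quadraticity condition at infinity}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{145} (2015), 779--790.

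\bibitem{GR} \textsc{Guida M., Rolando S.}, \emph{Nonlinear Schr\"odinger equations without compatibility conditions on the potentials}, J. Math. Anal. Appl. \textbf{439} (2016), 347--363; arXiv:1505.03568.

\bibitem{Ho} \textsc{Hofer H.}, \emph{Variational and topological methods in partially ordered Hilbert spaces}, Math. Ann. \textbf{261} (1982), 493--514.

\bibitem{Je} \textsc{Jeanjean L.}, \emph{On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{129} (1999), 787--809.

\bibitem{KT} \textsc{Ke X.-F., Tang C.-L.}, \emph{Existence and multiplicity of solutions to semilinear elliptic equation with nonlinear term of superlinear and subcritical growth}, Electron. J. Differential Equations \textbf{2018} (2018), No. 88, 1--17.

\bibitem{LS} \textsc{Liu Z., Sun J.}, \emph{Invariant sets of descending flow in critical point theory with applications to nonlinear differential equations}, J. Differential Equations \textbf{172} (2001), 257--299.

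\bibitem{Mc} \textsc{McKean H.P.}, \emph{Nagumo's equation}, Adv. Math. \textbf{4} (1970), 209--223.

\bibitem{MS} \textsc{Miyagaki O.H., Souto M.A.S.}, \emph{Superlinear problems without Ambrosetti and Rabinowitz growth condition}, J. Differential Equations \textbf{245} (2008), 3628--3638.

\bibitem{Mo} \textsc{Moser J.}, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. \textbf{14} (1961), 577--591.

\bibitem{SZ} \textsc{Schechter M., Zou W.}, \emph{Superlinear problems}, Pacific J. Math. \textbf{214} (2004), 145--160.

\bibitem{SWW} \textsc{Su J., Wang Z.-Q., Willem M.}, \emph{Weighted Sobolev embedding with unbounded and decaying radial potentials}, J. Differential Equations \textbf{238} (2007), 201--219.

\bibitem{Te} \textsc{Terracini S.}, \emph{On positive entire solutions to a class of equations with a singular coefficient and critical exponent}, Adv. Differential Equations \textbf{1} (1996), 241--264.

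\end{thebibliography}
\end{document}
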